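# Temporal limit laws for substitutions and linearly recurrent subshifts: classification, rates, and a local theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquette and Son proved a temporal central limit theorem for eigenvectors of a substitution matrix with eigenvalue of modulus one. We give a necessary and sufficient condition for a temporal limit law to exist, for every function of summable variation on every linearly recurrent subshift. The limit is always Gaussian, with a Berry–Esseen bound that is uniform over all orbits. For substitutions this classifies all Hölder functions, and every normalization $(\log N)^{\kappa-1/2}$, $\kappa=1,2,\dots$, occurs. For eigenvalues of modulus one that are not roots of unity, we prove a local limit theorem down to the scale $N^{-c/\log\log N}$.

## 1. Introduction

Let $T$ be the shift on an infinite minimal subshift $X\subset\mathcal A^{\mathbb Z}$. We assume that $X$ is *linearly recurrent*: for some $K$, every word of $X$ of length $m$ occurs in every word of $X$ of length $Km$. Subshifts of primitive substitutions have this property [DHS], and it implies unique ergodicity [Du].

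Let $f:X\to\mathbb R$ have mean zero and let $x\in X$. Define $S_k$ by $S_0=0$ and $S_{k+1}-S_k=f(T^kx)$. Let $Z_N$ be the random variable $S_k$ with $k$ uniform in $\{0,\dots,N-1\}$. Write $m_N=m_N(x)$ for its mean and $\sigma_N=\sigma_N(x)$ for its standard deviation.

As in [DS1], a *temporal limit law* holds at $x$ if $(Z_N-A_N)/B_N$ converges in law to a nonconstant random variable, for some $A_N\in\mathbb R$ and $B_N\to\infty$. We write $d_{\rm K}(Z)$ for the Kolmogorov distance between the law of $Z$ and the standard normal law.

### Previous results

* Paquette and Son [PS] treat $f(x)=f(x_0)$, where $f$ is a left eigenvector of the substitution matrix. If the eigenvalue has modulus one and $f$ is not a coboundary, they prove a Gaussian temporal limit law on every orbit, with normalization $\sqrt{\log N}$ and no rate. For eigenvalues of larger modulus they find limits along subsequences at fixed points.
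* Bromberg and Ulcigrai [BU], extending Beck [Be], prove a Gaussian temporal limit law for $1_{[0,\beta)}-\beta$ over a badly approximable rotation $\alpha$, when $\beta$ is badly approximable with respect to $\alpha$. They also announce work on certain $S$-adic systems; I know of no published version.
* Dolgopyat and Sarig [DS2] report that the authors of [BU] cannot bound $B_N$ from below. For $\beta=1/2$ they prove $B_N\asymp\sqrt{\log N}$ and a lattice local limit theorem.
* Avdeeva and Cellarosi [AC] prove a quantitative temporal central limit theorem for the discrepancy of mixed-radix odometers, where a Feller-type condition appears.

The maximal size of ergodic sums of substitutions is studied in [Ad], and their distribution for a random starting point in [BBH].

### What is new

Theorem A characterizes the existence of a temporal limit law and shows that only Gaussian limits occur. Theorem B extends the central limit theorem of [PS] to a classification of all Hölder functions, with a rate that cannot be improved in general. Theorem C strengthens it to a local theorem at very small scales. Corollary D determines the order of $B_N$, and gives a rate, in the whole range of [BU].

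## 2. Statements

### 2.1. Linearly recurrent subshifts

A *hierarchy* for $X$ consists of finite alphabets $\mathcal A_j$ with $\mathcal A_0=\mathcal A$, maps $\tau_j$ from $\mathcal A_{j+1}$ to words over $\mathcal A_j$, and a constant $L$, with the following properties.

* **(H1)** Each $\tau_j(a)$ has length at most $L$ and contains every letter of $\mathcal A_j$ at least twice.
* **(H2)** The first letter of $\tau_j(a)$ does not depend on $a$, and neither does the last.
* **(H3)** Each $x\in X$ comes with nested partitions of $\mathbb Z$ into intervals, called *$j$-blocks*, which have *types* in $\mathcal A_j$. The $0$-blocks are the points $k$, with type $x_k$. A $(j+1)$-block of type $a$ is a union of $j$-blocks whose types spell $\tau_j(a)$.

Hierarchies exist by the standard return-word construction. Fix $y\in X$ and a large integer $\Lambda$. For $j\ge1$, cut $x$ at each $k$ with
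$$x_{[k-\Lambda^j,\,k+\Lambda^j)}=y_{[-\Lambda^j,\,\Lambda^j)},\tag{1}$$
and let the type of a block be the word it carries. By [DHS, Theorem 24], consecutive occurrences of a word of length $m$ are at a distance between $m/K'$ and $K'm$, for a constant $K'$. So $j$-blocks have length $\asymp\Lambda^j$, with constants independent of $\Lambda$. The type of a $(j+1)$-block determines $\Lambda^{j+1}$ symbols on each side of it, and hence determines its $j$-cuts. For large $\Lambda$, linear recurrence gives (H1), and (1) gives (H2).

Fix any hierarchy. Let $h_j(a)$ be the length of a $j$-block of type $a$, and let $H_j=\min_a h_j(a)$. By (H1),
$$H_j\le h_j(a)\le LH_j,\qquad 2H_j\le H_{j+1}\le L^2H_j .$$
For $N\ge 2L$, let $n(N)\asymp\log N$ be the largest $n$ with $2LH_n\le N$.

Put
$$\operatorname{var}_m f=\sup\{|f(x)-f(x')|:x_{[-m,m]}=x'_{[-m,m]}\},\qquad \|f\|=\|f\|_\infty+\sum_{m\ge0}\operatorname{var}_mf .$$
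We call $f$ *Hölder* if $\operatorname{var}_mf$ decays exponentially. For each $j$ and $a$, choose one $j$-block $I$ of type $a$ in some point $x$, and let $v_j(a)=\sum_{k\in I}f(T^kx)$. Set
$$w_j=\max_a|v_j(a)|,\qquad W_n=1+\max_{j\le n}w_j,\qquad V_n=1+\sum_{j\le n}w_j^2 .$$

**Theorem A.** *Let $f$ have mean zero and $\|f\|<\infty$. For all $x\in X$ and $N\ge2L$, with $n=n(N)$,*
$$c\sqrt{V_n}-C\le\sigma_N\le C\sqrt{V_n},\qquad d_{\rm K}\Big(\frac{Z_N-m_N}{\sigma_N}\Big)\le C\frac{W_n}{\sqrt{V_n}}\quad(\text{if }\sigma_N>0).\tag{2}$$
*The constants $c,C>0$ depend only on $L$ and on a bound for $\|f\|$. Moreover, the following are equivalent.*

1. *$W_n^2/V_n\to0$.*
2. *Uniformly in $x$, $\sigma_N\to\infty$ and $d_{\rm K}((Z_N-m_N)/\sigma_N)\to0$.*
3. *Some temporal limit law holds at some point.*
4. *At some point, $\sigma_N\to\infty$ and $\max_{N\le N'\le2N}|\sigma_{N'}/\sigma_N-1|\to0$.*

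In particular, a temporal limit law at one point must be Gaussian, and it then holds at every point.

### 2.2. Substitutions

Let $X$ be the subshift of a primitive substitution $\theta$, whose matrix $M$ has entries $M_{ab}=$ the number of letters $a$ in $\theta(b)$. Let $y\in X$ be fixed by a power $\theta^q$. Every fixed point in the sense of [PS] is the right half of such a $y$.

Following [DHS], cut $y$ at each $k$ with $y_{k-1}y_k=y_{-1}y_0$, and let $\mathcal R$ be the finite set of resulting words. Since $\theta^q$ maps cuts to cuts, it induces a substitution $\tau$ on $\mathcal R$. For $a\in\mathcal R$, the word $\theta^q(a)$ begins with $\theta^q(y_0)$ and ends with $\theta^q(y_{-1})$. So, after replacing $q$ by a large multiple, $\tau_0=\theta^q|_{\mathcal R}$ and $\tau_j=\tau$ for $j\geq1$ satisfy (H1) and (H2).

For $j\ge1$, the $j$-blocks of $y$ are the images of its pieces under $\theta^{qj}$, and one of them starts at $0$. Every other point is a limit of shifts of $y$ and receives its blocks by a diagonal argument. This gives a hierarchy.

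Let $P_{ab}$ be the number of letters $b$ in $\tau(a)$. Write $\mathbb R^{\mathcal R}=E^s\oplus E^c\oplus E^u$, according to the eigenvalues of $P$ of modulus $<1$, $=1$ and $>1$. For Hölder $f$, we show in §6 that there is a unique vector $[f]\in E^c\oplus E^u$, linear in $f$, with
$$v_j=P^j[f]+O(\rho^j)\quad\text{for some }\rho<1.\tag{3}$$
Let $\Pi_\beta$ be the spectral projection of $P$ for the eigenvalue $\beta$. The *order* of $v\in E^c$ is the least $\kappa\geq0$ such that $(P-\beta)^\kappa\Pi_\beta v=0$ for all $\beta$.

**Theorem B.** *Let $f:X\to\mathbb R$ be Hölder with mean zero.*

1. *If $[f]=0$, then $f$ is a continuous coboundary.*
2. *If $[f]\in E^c$ has order $\kappa\ge1$, there is $s>0$ such that, uniformly in $x$,*
$$\sigma_N=s(\log N)^{\kappa-1/2}+O\big((\log N)^{\kappa-1}\big),\qquad d_{\rm K}\Big(\frac{Z_N-m_N}{s(\log N)^{\kappa-1/2}}\Big)\le\frac C{\sqrt{\log N}} .$$
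*At $x=y$, one may replace $m_N$ by $b(\log N)^\kappa$ for a constant $b$.*
3. *If $[f]\notin E^c$, then no temporal limit law holds at any point, for any centering and normalization.*

The central limit theorem of [PS] corresponds to $\kappa=1$; see §6.

The rate cannot be improved in general. If $f$ is integer-valued and $\kappa=1$, Chebyshev's inequality gives an atom of $Z_N$ of mass at least $c/\sqrt{\log N}$. An example from [PS] is $a\mapsto aab$, $b\mapsto bba$, $f=(1,-1)$.

Every order $\kappa\geq2$ also occurs. Take an integer matrix $E$ with zero row and column sums and $E^{\kappa-1}\ne0=E^\kappa$. Let $J$ be the all-ones matrix. For large $m$, the matrix $M=I+mJ+E$ belongs to a substitution satisfying (H1) and (H2). If the entries of $f$ sum to zero and $fE^{\kappa-1}\ne0$, then $|fM^j|\asymp j^{\kappa-1}$. Applying (2) with $\tau_j=\theta$ gives $\sigma_N\asymp(\log N)^{\kappa-1/2}$.

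For the local theorem, let $\Pi$ be the sum of the $\Pi_\beta$ over all eigenvalues of modulus one that are not roots of unity.

**Theorem C.** *Let $f:X\to\mathbb R^d$ be Hölder with mean zero, and let $\kappa\ge1$. Suppose that for every $t\in\mathbb R^d\setminus\{0\}$ we have $[t\cdot f]\in E^c$, and that both $[t\cdot f]$ and $\Pi[t\cdot f]$ have order $\kappa$. Let $g_N$ be the Gaussian density with the mean and covariance of $Z_N$.*

*There is $c>0$ such that, for every $\gamma<1/2$, all large $N$, all $x\in X$, and all cubes $Q\subset\mathbb R^d$ of side at least $N^{-c/\log\log N}$,*
$$\Big|\frac1N\#\{0\le k<N:S_k\in Q\}-\int_Qg_N\Big|\le C_\gamma\,\frac{\operatorname{vol}Q}{(\log N)^{d(\kappa-1/2)+\gamma}} .$$
*The hypothesis holds, with $\mathbb R^d=\mathbb C$, for every left eigenvector or generalized eigenvector of $M$ whose eigenvalue has modulus one and is not a root of unity.*

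Here $\max g_N\asymp(\log N)^{-d(\kappa-1/2)}$, so the relative error in the bulk is $O((\log N)^{-\gamma})$. For the Salem examples in [PS], the theorem of that paper counts visits to squares of side $\asymp\sqrt{\log N}$. Theorem C counts visits to squares of side $N^{-c/\log\log N}$. I do not know whether a scale $N^{-c}$ can be reached. Small-scale local theorems for independent random planar isometries are proved in [DH].

### 2.3. Rotations

Write $\|\cdot\|_{\mathbb Z}$ for the distance to the integer lattice, taken in the sup norm for vectors.

**Corollary D.** *Let $0<\beta<1$, and suppose that $\|m\alpha\|_{\mathbb Z}\ge c/|m|$ and $\|m\alpha-\beta\|_{\mathbb Z}\ge c/|m|$ for some $c>0$ and all integers $m\ne0$. For $f=1_{[0,\beta)}-\beta$ over the rotation by $\alpha$, uniformly in the starting point as $N\to\infty$,*
$$\sigma_N\asymp\sqrt{\log N},\qquad d_{\rm K}\big((Z_N-m_N)/\sigma_N\big)=O\big(1/\sqrt{\log N}\big).$$

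## 3. Estimates on blocks

In §§3–4, constants depend only on $L$ and on a bound for $\|f\|$. Put $\eta=L^{-2}$. When $\tau_j(a)=b_1b_2\cdots$, write
$$p_i=\frac{h_j(b_i)}{h_{j+1}(a)}\ge\eta,\qquad c_i=v_j(b_1)+\dots+v_j(b_{i-1}).$$

**Blocks of the same type.** By (H2), corresponding positions in two $j$-blocks of the same type see the same symbols up to distance $H_{j-1}$. So the sums of $f$ over corresponding initial parts differ by at most
$$\epsilon_j=LH_j\operatorname{var}_{H_{j-1}}f\quad(j\ge1),\qquad\epsilon_0=\operatorname{var}_0f .$$
Since $\operatorname{var}_m f$ decreases and $2\le H_{j+1}/H_j\le L^2$, we have $\sum_j\epsilon_j\le C$. Also
$$v_{j+1}(a)=\sum_iv_j(b_i)+O(\epsilon_j).\tag{4}$$
Hence $W_{n+1}\le CW_n$ and $V_{n+1}\le CV_n$. Note also that $W_n\le2\sqrt{V_n}$.

**Contraction.** The averaging map $\varphi\mapsto\big(a\mapsto\sum_ip_i\varphi(b_i)\big)$ multiplies the diameter of the range of a complex function $\varphi$ by at most $1-\eta$. Indeed, $b_1$ does not depend on $a$, and $p_1\ge\eta$.

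Apply this to $v_j/h_j$. By (4), each step has an error $O(\epsilon_j/H_j)$. Since $S_k/k\to0$, the convex hull of the values of $v_n/h_n$ lies within $\epsilon_n/H_n$ of zero. Therefore
$$w_n\le C\,\frac{H_n}{H_{n-r}}\big((1-\eta)^rw_{n-r}+1\big)\qquad(0\le r\le n).\tag{5}$$

**Twins.** Let $j\ge1$ and $b\in\mathcal A_j$. Every $(j+1)$-block contains a $j$-block of type $b$ that is not its last $j$-block. That block and its successor begin with $(j-1)$-blocks $I$ and $I+h_j(b)$ of the same type. We call these two blocks *twins for $b$*. Each fills a fraction at least $\eta^2$ of the $(j+1)$-block, and
$$S_{k+h_j(b)}-S_k=v_j(b)+O(\epsilon_{j-1}+\epsilon_j)\qquad(k\in I).\tag{6}$$

**A model for the sums.** Define functions $Y_{j,a}$ on $\{0,\dots,h_j(a)-1\}$ recursively. Set $Y_{0,a}=0$, and let $Y_{j+1,a}$ be a copy of $c_i+Y_{j,b_i}$ on the $i$-th sub-block. We regard these functions as random variables under the uniform measure. This is the Markov chain description used in [PS] and [BU]. If a $j$-block of type $a$ starts at $k$, then by induction
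$$|S_{k+u}-S_k-Y_{j,a}(u)|\le L\sum_{i<j}\epsilon_i\le C.\tag{7}$$
Put $\tilde w_j=\sum_{i<j}(1-\eta/2)^{j-1-i}w_i$.

**Lemma 1.** *There is $\varepsilon>0$ such that, for $j\le n$, the function $\psi_{j,a}(z)=\log\mathbb Ee^{zY_{j,a}}$ is holomorphic on $|z|\le\varepsilon/W_n$. On this disc, for all types $a,b$:*

* *(a) $|\psi_{j,a}-\psi_{j,b}|\le C|z|\tilde w_j\le C'|z|W_n$;*
* *(b) $|\psi_{j,a}-\psi_{j-1,b}|\le C|z|W_n$ if $j\geq1$;*
* *(c) $|\psi_{j,a}-z\,\mathbb EY_{j,a}|\le C|z|^2V_n$.*

*Moreover, (d) $\operatorname{Var}Y_{n,a}\ge cV_n-C$.*

*Proof.* Suppose that complex numbers $\zeta_i$ form a set of small diameter $\Delta$, and let $\zeta=\sum p_i\zeta_i$. Then $\sum p_ie^{\zeta_i}=e^{\zeta}(1+O(\Delta^2))$.

Let $\omega_j=\max_{a,b}|\psi_{j,a}-\psi_{j,b}|$ and $\Delta_j=2L|z|w_j+\omega_j$. Take $\zeta_i=zc_i+\psi_{j,b_i}$. As long as $\Delta_j$ is small, $\psi_{j+1,a}$ is holomorphic and
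$$\psi_{j+1,a}=\sum_ip_i(zc_i+\psi_{j,b_i})+O(\Delta_j^2).\tag{8}$$
By contraction,
$$\omega_{j+1}\le(1-\eta)\omega_j+2L|z|w_j+C\Delta_j^2\le(1-\eta/2)\omega_j+4L|z|w_j,$$
provided $C\Delta_j\le\eta/2$. Starting from $\omega_0=0$, this gives $\omega_j\le4L|z|\tilde w_j\le8L\varepsilon/\eta$. So for small $\varepsilon$ the smallness conditions persist at every step. This proves (a), and (b) follows from (8).

The means satisfy $\mathbb EY_{j+1,a}=\sum p_i(c_i+\mathbb EY_{j,b_i})$. By (8), the left side of (c) is thus at most $C\sum_{i<j}\Delta_i^2$. Young's inequality gives $\sum_{i\le n}\tilde w_i^2\le CV_n$, which proves (c).

For (d), let $s_j^2=\min_a\operatorname{Var}Y_{j,a}$. Conditioning on the sub-block shows that $s_j$ is nondecreasing. Now condition $Y_{j+1,a}$ on the $(j-1)$-block, and choose $b$ with $|v_j(b)|=w_j$. The conditional means on twins for $b$ differ by exactly $w_j$. Hence
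$$s_{j+1}^2\ge s_{j-1}^2+\tfrac12\eta^2w_j^2 .$$
Sum over $1\le j<n$ and use $V_n\le CV_{n-1}$. ∎

## 4. The Berry–Esseen bound

Let $n=n(N)$, $W=W_n$ and $V=V_n$. Partition $[0,N)$ into maximal blocks of level at most $n$. There are between $1$ and $2L^3$ blocks of level $n$. There are at most $2L$ blocks of each lower level, and the levels decrease towards both ends.

Let $I_*$ be any of the $n$-blocks, with first point $k_*$ and type $a_*$. On a block of the partition with level $j$, type $a$ and first point $k$, define $\tilde Z=S_k+Y_{j,a}$. By (7), $|\tilde Z-Z_N|\le C$. Write $\tilde m$ and $\tilde\sigma$ for the mean and standard deviation of $\tilde Z$.

A block of level $j$ has weight $O(2^{j-n})$ and is separated from $I_*$ by $O(1+n-j)$ blocks. By Lemma 1(a,b),
$$|zS_k+\psi_{j,a}-zS_{k_*}-\psi_{n,a_*}|\le C|z|W(1+n-j).$$
Sum over the blocks. On a smaller disc $|z|\le\varepsilon'/W$ we obtain
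$$\Psi(z):=\log\mathbb Ee^{z\tilde Z}=zS_{k_*}+\psi_{n,a_*}(z)+O(|z|W),$$
with a holomorphic error term. Cauchy's estimates give
$$m_N=S_{k_*}+\mathbb EY_{n,a_*}+O(W),\qquad\sigma_N=(\operatorname{Var}Y_{n,a_*})^{1/2}+O(W).\tag{9}$$

By Lemma 1(c) and the Schwarz lemma, $|\Psi(z)-z\tilde m|\le C|z|^2V$ on the disc. Taking $z=\pm c/\sqrt V$ bounds an exponential moment of $(\tilde Z-\tilde m)/\sqrt V$, so
$$\|Z_N-m_N\|_{L^4}\le C\sqrt V.\tag{10}$$
Also $\tilde\sigma^2\ge(|I_*|/N)\operatorname{Var}Y_{n,a_*}\ge cV-C$. This proves the bounds on $\sigma_N$ in (2).

The bound on $d_{\rm K}$ is trivial for bounded $V$. So assume that $V$ is large, which gives $\tilde\sigma^2\asymp V$. The Schwarz lemma applied to $(\Psi(z)-z\tilde m)/z^2$ yields
$$\Psi(z)=z\tilde m+\tfrac12z^2\tilde\sigma^2+O(|z|^3WV).$$
For real $|t|\le c/W$ it follows that
$$\big|\mathbb Ee^{it(\tilde Z-\tilde m)}-e^{-t^2\tilde\sigma^2/2}\big|\le C|t|^3WV\,e^{-t^2\tilde\sigma^2/4}.\tag{11}$$
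Esseen's inequality states that
$$d_{\rm K}(Z)\le C\int_{-A}^A\big|\mathbb Ee^{itZ}-e^{-t^2/2}\big|\frac{dt}{|t|}+\frac CA .$$
With $A=c\tilde\sigma/W$ it gives $d_{\rm K}((\tilde Z-\tilde m)/\tilde\sigma)\le CW/\sqrt V$. Replacing $\tilde Z,\tilde m,\tilde\sigma$ by $Z_N,m_N,\sigma_N$ costs $O(1/\sqrt V)$. This proves (2).

For later use, when $V$ is large we also have
$$\big|\mathbb Ee^{it(Z_N-m_N)}-e^{-t^2\sigma_N^2/2}\big|\le CW|t|\qquad(t\in\mathbb R).\tag{12}$$
This follows from (11) for $|t|\le c/W$, and it is trivial otherwise.

The implications 1⇒2⇒3 of Theorem A follow from (2). If $N\le N'\le2N$, then $n(N')\le n+1$. By (9), Lemma 1(a,b) and Cauchy's estimates, $\sigma_{N'}=\sigma_N+O(W_n)$. This proves 1⇒4.

## 5. Necessity

Assume that condition 3 or condition 4 of Theorem A holds at $x$. We prove condition 1. If it failed, the rescaled sums would have a nonconstant limit profile. We show that this profile satisfies a polynomial equation, which makes it too regular to be compatible with (5).

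In both cases $V_n\to\infty$, since otherwise $\sigma_N$ is bounded. By (2) and (10), the variables $(Z_N-m_N)/\sigma_N$ are bounded in $L^4$. So all their limit laws have mean $0$ and variance $1$. Under condition 3, the convergence of types theorem shows that there is only one such limit law. Consequently, **under condition 3 the skewness $\mathbb E(Z_N-m_N)^3/\sigma_N^3$ converges.**

Suppose that condition 1 fails. Since $V_n\to\infty$, there are $\delta>0$ and infinitely many $n$ with $w_n\ge\delta\sqrt{V_n}$. All limits in $n$ below are taken along subsequences of these $n$, chosen diagonally.

**Step 1: a scaling limit.** Choose an $n$-block $[k,k+h)$ with $H_n\le k\le(L+1)H_n$. Put $t_n=k/h$ and
$$F_n(t)=\frac{S_{k+\lfloor th\rfloor}-m_{k+h}}{\sqrt{V_n}}\qquad(-t_n\le t<1).$$
For $k\le N\le k+h$ we have $n(N)=n+O(1)$, so $\sigma_N\asymp\sqrt{V_n}$. By (10), the $F_n$ are bounded in $L^4$. We may therefore assume the following.

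* $t_n\to t_*>0$, and $F_n\to G$ weakly in $L^4[0,1]$.
* For $p=1,2,3$, the functions $\int_{-t_n}^tF_n^p$ converge uniformly on $[0,1]$ to a function $M_p(t)$. (They are equicontinuous by Hölder's inequality.)
* For each $r\geq0$, $w_{n-r}/\sqrt{V_n}\to\xi_r$ and $H_{n-r}/H_n\to\ell_r\in[L^{-2r},2^{-r}]$.
* For each $r$, the partition of $[0,1)$ given by the $(n-r)$-blocks converges to a partition $\mathcal P_r$ into intervals of length $\asymp\ell_r$.
* The second and third central moments of $F_n$ on these blocks converge. Their limits define step functions $K_{2,r}$ and $K_{3,r}$ on $\mathcal P_r$.

Then $\xi_0\ge\delta$ and $\sum_r\xi_r^2\le1$. In particular $\xi_r\to0$.

**Step 2: the derivatives of the moments.** Cumulants of order two and three equal the central moments. By (7), Lemma 1(c) and Cauchy's estimates, the $K_{p,r}$ are bounded uniformly in $r$.

By Lemma 1(a), the $p$-th cumulants of $Y_{n-r,a}$ and $Y_{n-r,b}$ differ by $O(W_n^{p-1}\tilde w_{n-r})$. So the oscillation of $K_{p,r}$ is at most
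$$C\lim_n\frac{\tilde w_{n-r}}{\sqrt{V_n}}=C\sum_{i\ge1}(1-\eta/2)^{i-1}\xi_{r+i},$$
which tends to $0$ as $r\to\infty$. Along a subsequence of $r$, each $K_{p,r}$ therefore converges uniformly to a constant $z_p$.

Let $G_r$ be the conditional expectation of $G$ on $\mathcal P_r$, so that $G_r\to G$ in $L^4$. Over an interval of $\mathcal P_r$, the increments of $M_2$ and $M_3$ are the integrals of
$$G_r^2+K_{2,r}\qquad\text{and}\qquad G_r^3+3K_{2,r}G_r+K_{3,r}.$$
Let $r\to\infty$. The $M_p$ are absolutely continuous, and almost everywhere
$$M_1'=G,\qquad M_2'=G^2+z_2,\qquad M_3'=G^3+3z_2G+z_3.\tag{13}$$

**Step 3: a polynomial equation for $G$.** The number $M_p(t)/(t_*+t)$ is the limiting $p$-th moment of $(Z_N-m_{k+h})/\sqrt{V_n}$ at $N=k+\lfloor th\rfloor$. The corresponding variance is bounded away from zero on $[0,1]$.

Under condition 3, the corresponding skewness is constant in $t$. Solving for $M_3$ gives $M_3=\Theta(t,M_1,M_2)$, with $\Theta$ smooth near the curve $(t,M_1(t),M_2(t))$. Under condition 4 the variance is constant, which gives $M_2=\Theta(t,M_1)$ with $\Theta$ smooth.

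Differentiate and use (13). In either case, for almost every $t$, the value $G(t)$ is a root of a monic polynomial $q_t$ of degree three or two. Its coefficients are smooth functions of $(t,M_1(t),M_2(t))$. Hence $G$ is essentially bounded. By (13), $M_1$ and $M_2$ are then Lipschitz, and so are the coefficients of $q_t$.

Choose $t_0\in(0,1)$ at which $q_t$ has the largest number of distinct complex roots. Surround these roots by disjoint closed discs. By Rouché's theorem and maximality, for $t$ in an interval $U$ around $t_0$, each disc contains exactly one distinct root, of constant multiplicity. That root is a constant multiple of $\oint zq_t'(z)/q_t(z)\,dz$, so it is Lipschitz in $t$.

Thus there are $\delta'>0$, $C_0$ and a subset of $U$ of full measure on which
$$|G(t)-G(t')|<\delta'\quad\Longrightarrow\quad|G(t)-G(t')|\le C_0|t-t'|.\tag{14}$$

**Step 4: the contradiction.** For large $r$, the interval $U$ contains an interval of $\mathcal P_{r-1}$. In the corresponding $(n-r+1)$-block, take twins for a letter $b$ with $|v_{n-r}(b)|=w_{n-r}$. Pass to the weak limit in (6), along a further subsequence if needed. We obtain nondegenerate intervals $J$ and $J+u$ in $U$, with $0<u\le L\ell_r$, such that
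$$|G(t+u)-G(t)|=\xi_r\quad\text{for almost every }t\in J.$$
Since $\xi_r\to0$, (14) gives $\xi_r\le C_0L\ell_r$ for all large $r$.

On the other hand, divide (5) by $\sqrt{V_n}$ and let $n\to\infty$. This gives
$$\xi_0\le C(1-\eta)^r\xi_r/\ell_r\le CC_0L(1-\eta)^r .$$
Letting $r\to\infty$ gives $\xi_0=0$, a contradiction. Theorem A is proved. ∎

## 6. Substitutions

From now on constants may depend on $\theta$ and $f$, and $\rho<1$ may change from line to line.

### Proof of (3) and Theorem B

For Hölder $f$, (4) gives $v_{j+1}=Pv_j+O(\rho^j)$. The $E^s$-component of $v_j$ therefore decays exponentially. On $E^c\oplus E^u$, the powers $P^{-j}$ grow at most polynomially. So $P^{-j}$ applied to the component of $v_j$ in that space converges. Its limit $[f]$ satisfies (3), by summing the tail of the telescoping series. Uniqueness holds because no nonzero vector of $E^c\oplus E^u$ tends to zero under $P^j$.

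If $[f]=0$, then $\sum_j(w_j+\epsilon_j)<\infty$. The block decomposition of §4 shows that all $S_k$ are bounded. Part 1 follows from the Gottschalk–Hedlund theorem.

If $[f]\notin E^c$, the Jordan form gives $w_j\asymp j^mA^j$ for some $m\geq0$ and $A>1$. Then $W_n^2\asymp V_n$, and part 3 follows from Theorem A.

For $v\in E^c$ of order at most $\kappa$, the binomial formula gives
$$|P^jv|\asymp\sum_\beta|P^j\Pi_\beta v|=\binom j{\kappa-1}\sum_\beta|(P-\beta)^{\kappa-1}\Pi_\beta v|+O(j^{\kappa-2}|v|).\tag{15}$$
So in part 2 we have $W_n\asymp n^{\kappa-1}$ and $V_n\asymp n^{2\kappa-1}$, and (2) gives the rate $n^{-1/2}$. It remains to find the asymptotics of the mean and variance.

Let $u_j=P^j[f]$. Let $\mu_j$ and $\Sigma_j$ be the vectors of means and variances of the $Y_{j,a}$. All three grow at most polynomially. By Perron–Frobenius, the weights $p_i$ converge exponentially fast as $j\to\infty$. Conditioning on sub-blocks therefore gives
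$$\mu_{j+1}=\mathsf Q\mu_j+Du_j+O(\rho^j),\qquad\Sigma_{j+1}=\mathsf Q\Sigma_j+\mathbf q(u_j,\mu_j)+O(\rho^j).$$
Here $\mathsf Q$ is a fixed positive stochastic matrix and $D$ is a fixed matrix. The coordinates of $\mathbf q$ are fixed quadratic forms, namely the variances of $i\mapsto c_i+\mu_j(b_i)$ under the limiting weights, with $u_j$ in place of $v_j$. They do not change when a constant vector is added to $\mu_j$.

Let $\pi$ be the stationary row vector of $\mathsf Q$, and let $\Pi^0=I-\mathbf 1\pi$. Since $\mathsf Q^i\Pi^0$ decays exponentially, iterating the first recursion gives
$$\Pi^0\mu_j=Bu_j+O(\rho^j),\qquad B=\sum_{i\ge1}\mathsf Q^{i-1}\Pi^0D\,(P|_{E^c})^{-i}.$$
Consequently
$$\pi\mu_{j+1}-\pi\mu_j=\pi Du_j+O(\rho^j),\qquad\pi\Sigma_{j+1}-\pi\Sigma_j=\pi\mathbf q(u_j,Bu_j)+O(\rho^j).$$
The main terms are linear combinations of sequences $\zeta^jj^i$ with $|\zeta|=1$. We have $i\le\kappa-1$ in the first and $i\le2\kappa-2$ in the second. For $\zeta\ne1$, $\sum_{j<n}\zeta^jj^i=O(n^i)$. Summing over $j$, and comparing coordinates by Lemma 1(a), we get for every $a$
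$$\mu_n(a)=b_0n^\kappa+O(n^{\kappa-1}),\qquad\Sigma_n(a)=s_0n^{2\kappa-1}+O(n^{2\kappa-2}).$$
Lemma 1(d) shows that $s_0>0$.

Finally, $n(N)=\log N/(q\log\lambda)+O(1)$, where $\lambda$ is the Perron eigenvalue of $M$. So (9) gives the formula for $\sigma_N$. At $x=y$ we may take $k_*=0$, and (9) gives $m_N=b(\log N)^\kappa+O((\log N)^{\kappa-1})$. These changes of centering and normalization alter $d_{\rm K}$ by $O(n^{-1/2})$. ∎

### Eigenvectors of $M$

For $f:\mathcal A\to\mathbb C$, viewed as a row vector, let $\iota f\in\mathbb C^{\mathcal R}$ list the sums of $f$ over the words of $\mathcal R$. For $j\geq1$,
$$v_j=\iota(fM^{qj})=P^j\iota f .$$
Let $f$ be a generalized eigenvector with eigenvalue $\beta$, where $|\beta|=1$. It has mean zero because $\beta\neq\lambda$. Moreover $[f]=\iota f$ lies in the generalized $\beta^q$-eigenspace of $P$.

If $f$ is an eigenvector, every real combination of $\operatorname{Re}f$ and $\operatorname{Im}f$ thus falls under part 1 of Theorem B, or under part 2 with $\kappa=1$. The Cramér–Wold device recovers the Gaussian limits of [PS].

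Now suppose that $\beta$ is not a root of unity. The kernel of $\iota$ is a rational subspace, invariant under $M^q$. Its elements have bounded ergodic sums, so they have bounded orbits under $M^q$. The eigenvalues of $M^q$ on $\ker\iota$ are therefore algebraic integers all of whose conjugates have modulus at most one. By Kronecker's theorem they are zero or roots of unity.

Hence $\iota$ is injective on the generalized $\beta^q$-eigenspace of $M^q$, and $[f]$ has some order $\kappa\ge1$. Since $\beta^q$ is not real, $[f]$ and its complex conjugate belong to different eigenvalues. So for every complex $t\ne0$, the vector $\operatorname{Re}(\bar t[f])$ has order $\kappa$ and is fixed by $\Pi$. This proves the last assertion of Theorem C.

## 7. The local limit theorem

Step 2 below is a product bound of the kind used by Bufetov and Solomyak [BS] for spectral measures. Step 3 is a variant of the Erdős–Kahane counting argument (see [PSS]). The small scale comes from the following lemma, which lets one short window of digits locate a frequency.

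**Lemma 2.** *There is $C_1$ with the following property. If $K\in\mathbb Z^{\mathcal R}$, $A\ge2$, $|K|\le A$, $|P^\ell K|\le A$ and $\ell\ge C_1\log A$, then $\Pi K=0$.*

*Proof.* Otherwise $\Pi_\beta K\ne0$ for some nonzero eigenvalue $\beta$ that is not a root of unity. By Kronecker's theorem, $\beta$ has a conjugate $\beta'$ with $|\beta'|>1$. Galois conjugation carries $\Pi_\beta$ to $\Pi_{\beta'}$, so $\Pi_{\beta'}K\ne0$.

A fixed integer multiple of a nonzero coordinate of $\Pi_{\beta'}K$ is an algebraic integer whose conjugates are all $O(A)$. Its norm has modulus at least one, so $|\Pi_{\beta'}K|\ge cA^{-C}$. Hence
$$CA\ge|P^\ell\Pi_{\beta'}K|\ge c|\beta'|^{\ell/2}A^{-C}.$$
This is impossible if $C_1$ is large. ∎

*Proof of Theorem C.* Put $n=n(N)$, $\sigma=n^{\kappa-1/2}$ and $u_j(t)=P^j[t\cdot f]$. By hypothesis, the leading sum in (15) is a norm as a function of $t$, both for $v=[t\cdot f]$ and for $v=\Pi[t\cdot f]$. So for large $j$, uniformly in $t$,
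$$|\Pi u_j(t)|\asymp|u_j(t)|\asymp|t|\,j^{\kappa-1}.\tag{16}$$
By (2), the covariance of $Z_N$ is comparable to $\sigma^2I$. In particular $g_N\le C\sigma^{-d}$.

Let $\phi(t)=\mathbb Ee^{2\pi it\cdot Z_N}$, and let $\hat g$ be the same transform of $g_N$. Put $R=\exp(\delta n/\log n)$, where $\delta>0$ is a small constant chosen in Step 3. We claim that
$$\int_{|t|\le R}|\phi-\hat g|\,dt\le C\sigma^{-d}n^{-1/2}(\log n)^{2d+2}.\tag{17}$$

**Step 1: low frequencies.** Let $t_0=(\log n)^2/\sigma$. Applying (12) in each direction gives $|\phi(t)-\hat g(t)|\le Cn^{\kappa-1}|t|$. So the integral over $|t|\le t_0$ satisfies the bound in (17). The integral of $|\hat g|$ over $|t|>t_0$ is $O(\sigma^{-d}/n)$. It remains to bound the integral of $|\phi|$ over $t_0<|t|\le R$.

**Step 2: a product bound.** Let $\Phi_j$ be the supremum, over all $j$-blocks, of the modulus of the average of $e^{2\pi it\cdot S_k}$ on the block. It is nonincreasing in $j$.

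In a $(j+1)$-block, take twins for a letter $b$ with $\|u_j(t)(b)\|_{\mathbb Z}=\|u_j(t)\|_{\mathbb Z}$. Combine their two contributions, using (3), (6) and the inequality $|1+e^{2\pi iu}|\le2-8\|u\|_{\mathbb Z}^2$. This gives
$$\Phi_{j+1}\le e^{-c\|u_j(t)\|_{\mathbb Z}^2}\,\Phi_{j-1}+C|t|\rho^j.$$
Put
$$\mathcal E(t)=\sum_{n/3\le j\le2n/3}\|u_j(t)\|_{\mathbb Z}^2,$$
and iterate along the parity class of $j$ that carries at least half of this sum. Complete blocks of level $\lfloor2n/3\rfloor+1$ cover all but a fraction $O(2^{-n/3})$ of $[0,N)$. Hence
$$|\phi(t)|\le e^{-c\mathcal E(t)}+C(1+|t|)e^{-cn}.$$
Since $R=e^{o(n)}$, the last term has an exponentially small integral over $|t|\le R$.

**Step 3: counting frequencies.** Let $K_j(t)$ be an integer vector nearest to $u_j(t)$, with a fixed rule for ties. Define the *digits*
$$e_j(t)=K_{j+1}(t)-PK_j(t)=P\big(u_j-K_j\big)-\big(u_{j+1}-K_{j+1}\big).$$
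They lie in a fixed finite set of integer vectors. If $e_j\ne0$, then $\|u_j\|_{\mathbb Z}^2+\|u_{j+1}\|_{\mathbb Z}^2\ge c$.

For $|t|\le R$, $j\le n$ and large $n$, we have $|K_j(t)|\le R^2/2$. Put $\ell=\lceil2C_1\log R\rceil$. Choose $\nu\ge c\delta^{-1}\log n$ disjoint *windows* $\{j,\dots,j+\ell\}$ in $[n/3,2n/3]$, with $c$ independent of $\delta$. The digits of such a window are $e_j,\dots,e_{j+\ell-1}$. Let $m(t)$ be the least number of nonzero digits in any window. Then
$$\mathcal E(t)\ge c\,\nu\,m(t).$$

Suppose that $t$ and $t'$ have the same digits in the window starting at $j$. Then $K=K_j(t)-K_j(t')$ satisfies $P^\ell K=K_{j+\ell}(t)-K_{j+\ell}(t')$. Lemma 2 with $A=R^2$ gives $\Pi K=0$. Hence $|\Pi u_j(t-t')|\le C$, and (16) gives $|t-t'|\le C$.

There are at most $\nu(C\ell)^m$ ways to choose a window and a pattern with $m$ nonzero digits in it. So the set $\{|t|\le R:m(t)=m\}$ has measure at most $(Cn)^{m+1}$. Therefore
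$$\int_{|t|\le R,\ m(t)\ge1}e^{-c\mathcal E(t)}\,dt\le\sum_{m\ge1}(Cn)^{m+1}n^{-c'm/\delta}=O(\sigma^{-d}/n),$$
once $\delta$ is fixed small enough.

If $m(t)=0$, then in some window $K_{j+i}=P^iK_j$ for $0\le i\le\ell$. By Lemma 2, $\Pi K_{j+i}=0$ throughout that window. So by (16),
$$\|u_{j+i}(t)\|_{\mathbb Z}\ge c|\Pi u_{j+i}(t)|\ge c|t|n^{\kappa-1}.$$
Since $\ell\asymp n/\log n$, this gives $\mathcal E(t)\ge c\sigma^2|t|^2/\log n$. The integral of $e^{-c\mathcal E}$ over these $t$ with $|t|>t_0$ is again $O(\sigma^{-d}/n)$. This proves (17).

**Step 4: smoothing.** Let $\chi$ be a Schwartz probability density with $\chi(0)>0$ whose Fourier transform is supported in the unit ball. Put $\chi_R(z)=R^d\chi(Rz)$, and let $\mathsf P$ be the law of $Z_N$. By (17) and Fourier inversion,
$$\|\mathsf P*\chi_R-g_N*\chi_R\|_\infty\le C\sigma^{-d}n^{-1/2}(\log n)^{2d+2}.\tag{18}$$
In particular $\mathsf P*\chi_R\le C\sigma^{-d}$. Since $\chi$ is bounded below near $0$, the measure $\mathsf P$ gives mass at most $C(\sigma R)^{-d}$ to each cube of side $1/R$. The same holds for $g_N$.

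Let $Q$ have side $r\ge R^{-1/2}$. The set $Q\triangle(Q-z)$ is covered by $C(1+R|z|)(rR)^{d-1}$ cubes of side $1/R$. Integrating against $\chi_R(z)\,dz$, we see that convolution with $\chi_R$ changes the mass of $Q$, for either measure, by at most
$$C\sigma^{-d}\,\frac{\operatorname{vol}Q}{rR}\le C\sigma^{-d}R^{-1/2}\operatorname{vol}Q .$$
Together with (18), this proves the required estimate. Finally, $N^{-c/\log\log N}\ge R^{-1/2}$ when $c$ is small. ∎

## 8. Proof of Corollary D

Code the rotation by the three half-open arcs with endpoints $0$, $-\alpha$ and $\beta$, and let $X$ be the closure of the set of codings. This coding refines the Sturmian one. Its words of length $m$ correspond to the arcs cut out by the points $-i\alpha$ ($0\le i\le m$) and $\beta-i\alpha$ ($0\le i<m$).

By the hypotheses, these arcs have length at least $c/m$. Since $\alpha$ is badly approximable, every orbit segment of length $m$ is $C/m$-dense. So the arcs have length $\asymp1/m$, and $X$ is linearly recurrent. The function $f$ depends only on $x_0$. We use the hierarchy (1). By Theorem A it suffices to show that $w_j\asymp1$.

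*Upper bound.* Let a $j$-block have length $h$. The same word of length $\Lambda^j\asymp h$ is read from both of its endpoints, so $|\alpha-p/h|\le C/h^2$ for some integer $p$. Since $\alpha$ is badly approximable, the reduced denominator $h'$ of $p/h$ is at least $ch$.

An orbit segment of length $h$ therefore stays within $C/h$ of an orbit of the rotation by $p/h$. The latter runs $h/h'=O(1)$ times through $h'$ equally spaced points. So the segment visits $[0,\beta)$ exactly $h\beta+O(1)$ times, and $w_j\le C$.

*Lower bound.* Let $x^+,x^-\in X$ be the limits of the codings of points that approach $\beta$ from the right and from the left. Since $\beta\notin\mathbb Z\alpha+\mathbb Z$, these sequences differ only at position $0$, where the values of $f$ differ by $1$.

By (1), their $j$-cuts agree outside $[-\Lambda^j,\Lambda^j]$. Choose common cuts $k<0<k'$ with $k'-k\le C\Lambda^j$. In both sequences, $[k,k')$ is a union of $O(1)$ blocks of level $j$. The two sums of $f$ over $[k,k')$ are thus $O(w_j)$, and they differ by $1$. Hence $w_j\ge c$. ∎
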